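\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}

\def\bfk{\mathbf{k}}
\def\bfx{\mathbf{x}}
\def\bbP{\mathbb{P}}
\def\Bir{{\sf{Bir}}}

\numberwithin{equation}{section}

\newcommand{\summary}[1]{\vspace{0.2cm}
\begin{center}\begin{minipage}{12cm}{\sl #1}\end{minipage}\end{center}
\vspace{0.1cm}}

\begin{document}

\title[A short proof of the algebraic growth of the Cremona group]
{A short proof of the algebraic growth of the Cremona group, with the exact constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_d$ be the number of irreducible components of the variety of plane Cremona transformations of degree $d$. Calabri, Cantat, Massarenti, Maucourant and Mella proved that the ratio of $\ln\ln(N_1+\dots+N_d)$ to $\sqrt{\ln d}$ lies asymptotically between $\sqrt{\ln 2}$ and $2\sqrt{\ln 2}$. We give a short proof of their theorem. The same argument shows that the ratio converges to $\sqrt{\ln 2}$, and a small variation gives this limit for $N_d$ itself.
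\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The affine plane}
By the work of Friedland and Milnor \cite{FM}, the polynomial automorphisms of the affine plane of degree $d$ form a variety with one component for each ordered factorization of $d$. Counting these components is therefore a problem in multiplicative number theory, and the total up to degree $d$ grows like a power of $d$ (see \cite[\S 1.1]{CCMMM}).

\subsection{The Cremona group}
The projective plane behaves differently. Fix an algebraically closed field $\bfk$. Let $N_d$ be the number of irreducible components of the variety $\Bir(\bbP^2_\bfk)_d$ of birational transformations of degree $d$, and set $N_{\leq d}=N_1+\dots+N_d$. Calabri, Cantat, Massarenti, Maucourant and Mella found that these numbers have intermediate growth.

\begin{mthm}[{\cite[main theorem]{CCMMM}}]\label{ThA}
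The three numbers
$$
\liminf_{d\to\infty}\frac{\ln\ln N_{\leq d}}{\sqrt{\ln d}},\qquad
\limsup_{d\to\infty}\frac{\ln\ln N_{\leq d}}{\sqrt{\ln d}},\qquad
\limsup_{d\to\infty}\frac{\ln\ln N_{d}}{\sqrt{\ln d}}
$$
belong to the interval $[\sqrt{\ln 2},\,2\sqrt{\ln 2}]$.
\end{mthm}

The purpose of this note is to give a short proof of Theorem~\ref{ThA}. The proof also closes the gap between the two constants.

\begin{mthm}\label{ThB}
As $d$ goes to $+\infty$,
\begin{enumerate}
\item $\ln\ln N_{\leq d}=\sqrt{\ln 2\cdot\ln d}+O(\ln\ln d)$;
\item $\ln\ln N_{d}=\sqrt{\ln 2\cdot\ln d}+O(\ln\ln d)$.
\end{enumerate}
\end{mthm}

Assertion (1) implies Theorem~\ref{ThA} and is proved in Sections~\ref{sec:prelim} to~\ref{sec:upper}. Assertion (2) is a complement, proved in Section~\ref{sec:every}.

The computations of \cite{CCMMM} give $\ln\ln N_d/\sqrt{\ln d}\simeq 1.35$ for $d=249$, well above $\sqrt{\ln 2}\simeq 0.83$. This is compatible with our error term, since $\ln\ln d/\sqrt{\ln d}$ is still about $0.73$ in that degree.

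\subsection{Strategy and earlier work}
Components correspond to homaloidal types, and both bounds come from one operation on types. A Jonqui\`eres transformation changes the multiplicity at its center, and replaces some of the other multiplicities $m$ by $e-m$, for a single integer $e$. With $n$ such operations one can separate $2^n$ multiplicities in degree at most $2^{n^2}$. Conversely, the degree of any type can be divided by $K$ using a single reflection $m\mapsto e-m$, if one disregards $12K$ points. With $K=2^n$, it follows that a type of degree at most $2^{n^2}$ has $O(n2^n)$ distinct multiplicities.

The only earlier proof we know is that of \cite{CCMMM}, and we owe several ideas to it. The first is to control $N_d$ by the number of distinct multiplicities, called there the \emph{seedbed}. The second is to obtain the lower bound by halving blocks of equal multiplicities repeatedly and then choosing a subset; Section~\ref{sec:lower} is a condensed form of this construction. The third is that Hudson's algorithm keeps the same center while one multiplicity dominates, and involves few points when the first multiplicity is small \cite[\S\S 4 and 6]{CCMMM}. Reducing the degree by Jonqui\`eres transformations goes back to Castelnuovo; see Blanc and Furter \cite{BF} for a modern account and for the role of the comultiplicity $e$.

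The main new step is Lemma~\ref{lem:round}. In \cite{CCMMM}, Hudson's algorithm is cut into three regimes, according to the ratio of the first multiplicity to the degree, and the growth of the seedbed is compared with that of the degree in each regime. We cut the algorithm at fixed degrees instead, and we follow individual points. No regimes are needed. Moreover, the disregarded points are counted once and are never doubled afterwards, which gives the exact constant. No lemma of \cite{CCMMM} is used.

\section{Preliminaries}\label{sec:prelim}

\summary{We list the standard facts that the proof relies on, define Jonqui\`eres moves, and reduce Theorem~\ref{ThA} to an estimate in degree $2^{n^2}$.}

\subsection{Homaloidal types}
The {\bf homaloidal type} of a birational transformation of $\bbP^2_\bfk$ consists of its degree $d$ and the unordered list of the multiplicities of its base points, infinitely near points included. Zeros may be added to the list.

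Fix a countably infinite set of {\bf labels}. A {\bf marked type} $\bfx=(d;(m_p))$ is obtained from a homaloidal type by assigning its multiplicities to distinct labels $p$, and $0$ to all other labels. We take three facts from the literature.

\begin{itemize}
\item[(F1)] $N_d$ is the number of homaloidal types of degree $d$. See \cite[Theorem 1 and Lemma 36]{BCM} and \cite[\S 3.2]{BC}.
\item[(F2)] The Noether equalities $\sum m_p=3d-3$ and $\sum m_p^2=d^2-1$ hold. See \cite[\S 2.5]{AC}.
\item[(F3)] If $a,b,c$ are distinct labels, adding $d-m_a-m_b-m_c$ to each of $d$, $m_a$, $m_b$, $m_c$ transforms a marked type into a marked type. This is the invariance of the set of homaloidal types under the Weyl group. See \cite[Proposition 2.4]{BC}.
\end{itemize}

These facts are also the starting point of \cite[\S 2]{CCMMM}. The references are written in characteristic zero; as in \cite{CCMMM}, we use the three statements over any algebraically closed field. The field plays no further role.

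In (F3) the new multiplicity of $c$ is $d-m_a-m_b$, and multiplicities are non-negative. Hence
\begin{equation}\label{eq:bezout}
m_a+m_b\leq d\qquad\text{for } a\neq b.
\end{equation}

\subsection{Jonqui\`eres moves}
Let $\bfx=(d;(m_p))$ be a marked type, $a$ a label, and $I$ a set of $2k$ labels other than $a$. Put $e=d-m_a$. Define $J_{a,I}(\bfx)=(d';(m'_p))$ by
\begin{equation}\label{eq:move}
d'=d+ke-\sum_{p\in I}m_p,\qquad m'_a=d'-e,\qquad m'_p=e-m_p\quad (p\in I),
\end{equation}
the other multiplicities being unchanged. We say that this {\bf move} has {\bf center} $a$ and {\bf comultiplicity} $e$, and that it {\bf flips} the labels of $I$.

The result is a marked type. Indeed, for $I=\{b,c\}$ the move is the operation (F3) followed by the exchange of $b$ and $c$. It preserves $d-m_a$, so the general move is a composition of $k$ moves of this kind.

\subsection{The Noether inequality and Hudson's algorithm}
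The next lemma is classical \cite[Lemma 8.2.6]{AC}; we include a proof.

\begin{lem}\label{lem:noether}
Let $m_1\geq m_2\geq m_3\geq\cdots$ be the multiplicities of a homaloidal type of degree $d\geq 2$, and let $e=d-m_1$. Then $m_3>e/2$. In particular $m_1>d/3$.
\end{lem}

\begin{proof}
By (F2) and \eqref{eq:bezout},
$$
d^2-1-(3d-3)m_3=\sum_i m_i(m_i-m_3)\leq (m_1+m_2)(m_1-m_3)\leq d(m_1-m_3).
$$
This reads $d(e-2m_3)\leq 1-3m_3$. Since $d\geq 2$, and $e\geq 1$ by (F2), we cannot have $m_3=0$. So the right-hand side is negative, and $e<2m_3$.
\end{proof}

A {\bf Hudson step} on a marked type of degree $d\geq 2$ is a move $J_{a,\{b,c\}}$ where $m_a\geq m_b\geq m_c$ are the three largest multiplicities, ties being broken arbitrarily. By Lemma~\ref{lem:noether}, the center has multiplicity $>d/3$ and the two flipped labels have multiplicity $>e/2$. By \eqref{eq:move}, a Hudson step therefore lowers the degree and increases no multiplicity.

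\subsection{The main intermediate statement}

\begin{thm}\label{thm:main}
For every integer $n\geq 4$,
$$
2^n-1\;\leq\;\log_2 N_{\leq 2^{n^2}}\;\leq\; 30\,n^3\,2^n.
$$
\end{thm}

\begin{proof}[Theorem~\ref{thm:main} implies Theorems~\ref{ThB}(1) and~\ref{ThA}]
For large $d$, let $n=\lfloor\sqrt{\log_2 d}\rfloor$. Then $2^{n^2}\leq d<2^{(n+1)^2}$, so
$$
n-1\leq\log_2\log_2N_{\leq d}\leq n+O(\ln n).
$$
Multiplying by $\ln 2$ gives Theorem~\ref{ThB}(1). Thus the first two numbers in Theorem~\ref{ThA} equal $\sqrt{\ln 2}$. So does the third, because $N_d\leq N_{\leq d}$ and because some $d'\leq d$, which necessarily tends to infinity with $d$, satisfies $N_{d'}\geq N_{\leq d}/d$.
\end{proof}

\section{Constructing many homaloidal types}\label{sec:lower}

\summary{We separate $2^n$ multiplicities with $n$ moves, then flip a subset of them. This gives the lower bound in Theorem~\ref{thm:main}.}

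All centers in this section have multiplicity $0$. For such a move $e=d$, and the new degree is
\begin{equation}\label{eq:fresh}
d'=(k+1)d-\sum_{p\in I}m_p,\qquad\text{so that}\qquad (k-2)d<d'\leq (k+1)d
\end{equation}
by (F2).

\subsection{Separating multiplicities}
Let $Q$ be a finite set of labels, and let $I_1,\dots,I_n$ be subsets of $Q$ of even cardinality at least $8$. Choose distinct labels $a_1,\dots,a_n$ outside $Q$. Let $\bfx_0$ be the marked type of degree $1$, whose multiplicities all vanish. Set $\bfx_i=J_{a_i,I_i}(\bfx_{i-1})$, and let $d_i$ be the degree of $\bfx_i$.

\begin{lem}\label{lem:separate}
In $\bfx_i$, the multiplicity of a label $p\in Q$ is less than $d_i/2$, and it determines which of the sets $I_1,\dots,I_i$ contain $p$.
\end{lem}

\begin{proof}
This is clear for $i=0$. Suppose it holds for $i-1$, and let $m$ be the multiplicity of $p$ in $\bfx_{i-1}$. Its multiplicity in $\bfx_i$ is $m<d_{i-1}/2$ if $p\notin I_i$, and $d_{i-1}-m>d_{i-1}/2$ if $p\in I_i$. So the new value tells whether $p\in I_i$, and then it gives back $m$. It is at most $d_{i-1}$, and $d_{i-1}<d_i/2$ by \eqref{eq:fresh} with $k\geq 4$.
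\end{proof}

\subsection{Flipping a subset}

\begin{lem}\label{lem:decode}
Fix a marked type $\bfx$ of degree $d$. Suppose that $m_a=0$ and that $m_p<d/2$ for all $p\in I$. Then the unmarked homaloidal type of $J_{a,I}(\bfx)$ determines the unordered list $(m_p)_{p\in I}$.
\end{lem}

\begin{proof}
Let $d'$ be the new degree. Delete one multiplicity equal to $d'-d$, to account for the center. The remaining multiplicities greater than $d/2$ are those of $\bfx$, which are known, and the numbers $d-m_p$ for $p\in I$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $Q=\{0,1\}^n$ and $I_i=\{p\in Q\,;\,p_i=1\}$, so that $|I_i|=2^{n-1}\geq 8$. By Lemma~\ref{lem:separate}, the labels of $Q$ have pairwise distinct multiplicities in $\bfx_n$, all less than $d_n/2$. Fix a label $a\notin Q$ of multiplicity $0$. By Lemma~\ref{lem:decode}, the $2^{2^n-1}$ subsets $I\subset Q$ of even cardinality give distinct homaloidal types $J_{a,I}(\bfx_n)$. By \eqref{eq:fresh}, their degrees are at most
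$$
(2^{n-1}+1)(2^{n-2}+1)^n\leq 2^n\cdot 2^{(n-1)n}=2^{n^2}.
$$
We conclude with (F1).
\end{proof}

\section{Bound on the seedbed}\label{sec:upper}

\summary{Between two degrees $KT$ and $T$, Hudson's algorithm acts through a single reflection on all but $12K$ labels. The upper bound in Theorem~\ref{thm:main} follows.}

\subsection{Dividing the degree}

\begin{lem}\label{lem:round}
Let $K,T\geq 1$ be integers, and let $\bfx$ be a marked type of degree at most $KT$, with multiplicities $m_p$. There are a marked type $\bfx'$ of degree at most $T$, with multiplicities $m'_p$, an integer $e$, and a set $B$ of at most $12K$ labels, such that
$$
m_p\in\{m'_p,\;e-m'_p\}\qquad\text{for all } p\notin B.
$$
\end{lem}

\begin{proof}
Perform Hudson steps as long as the degree exceeds $T$, and let $\bfx'$ be the result. Let $B$ be the set of labels whose multiplicity in $\bfx$ is greater than $T/4$. The multiplicities of $\bfx$ add up to less than $3KT$, so $|B|\leq 12K$. Multiplicities never increase, so a label outside $B$ has multiplicity at most $T/4$ throughout. In particular it is never a center, since centers have multiplicity greater than $T/3$.

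If no step flips a label outside $B$, any $e$ will do. Otherwise, consider the first step that does, and let $a$ be its center and $e$ its comultiplicity. A flipped label has multiplicity greater than $e/2$, hence $e<T/2$.

All later steps have the same center and the same comultiplicity. Indeed, after a step with center $a$ and comultiplicity $e$, the current degree $\delta$ and multiplicities $\mu_p$ satisfy $\delta-\mu_a=e$. If $\delta>T$, then \eqref{eq:bezout} gives
$$
\mu_a=\delta-e>e\geq \mu_p\qquad\text{for all } p\neq a,
$$
so the next step again has center $a$ and comultiplicity $e$.

Thus the multiplicity of a label outside $B$ is only ever changed by the involution $m\mapsto e-m$.
\end{proof}

\subsection{Counting multiplicities and types}

\begin{pro}\label{pro:seedbed}
Let $K,n\geq 1$ be integers. A homaloidal type of degree at most $K^n$ has at most $12Kn+2^n$ distinct multiplicities.
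\end{pro}

\begin{proof}
Mark the type and apply Lemma~\ref{lem:round} successively with $T=K^{n-1},\dots,K,1$. We reach degree $1$, where all multiplicities vanish. At most $12Kn$ labels belong to one of the $n$ sets $B$. The initial multiplicity of any other label is obtained from $0$ by applying, or not applying, each of $n$ fixed reflections in a fixed order. This leaves at most $2^n$ values.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $d=2^{n^2}$ and $s=13n2^n$. By Proposition~\ref{pro:seedbed} with $K=2^n$, a type of degree at most $d$ has at most $s$ distinct multiplicities. Record each non-zero multiplicity $\mu$ with its number $\nu$ of occurrences, and complete with pairs $(0,0)$ to get a list of $s$ pairs. By (F2), this list determines the type, and $0\leq\mu<d$, $0\leq\nu<3d$. So (F1) gives $N_{\leq d}\leq(3d^2)^s$, and
$$
\log_2N_{\leq d}\leq 13n2^n(2n^2+2)\leq 30\,n^3\,2^n. \qedhere
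$$
\end{proof}

The proofs of Theorem~\ref{ThA} and Theorem~\ref{ThB}(1) are complete.

\section{Prescribing the degree}\label{sec:every}

\summary{This section is not needed for Theorem~\ref{ThA}. We add labels to the construction of Section~\ref{sec:lower} so that the last move reaches any given large degree.}

\begin{pro}\label{pro:every}
If $n\geq 4$ and $D\geq 2^{(n+1)^2}$, then $\log_2N_D\geq 2^n-n-1$.
\end{pro}

\begin{proof}
Let $Q$ be the disjoint union of the cube $\{0,1\}^n$ and of sets $C_1,\dots,C_n$ with $2^n$ labels each. Apply Lemma~\ref{lem:separate} with
$$
I_i=\{p\in\{0,1\}^n\,;\,p_i=1\}\cup C_i.
$$
Since $|I_i|/2+1\leq 2^n$, we have $d_i\leq 2^nd_{i-1}$ by \eqref{eq:fresh}, and so $d_n\leq 2^{n^2}$. Write $m_p$ for the multiplicities of $\bfx_n$. They are all less than $d_n/2$ on $Q$, pairwise distinct on the cube, and equal to $d_{i-1}$ on $C_i$.

Every integer $R$ with $0\leq R<d_n$ equals $\sum_{p\in F}m_p$ for some subset $F$ of $C_1\cup\dots\cup C_n$. To see this, divide successively by $d_{n-1},\dots,d_0=1$; each quotient is less than $2^n$.

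Let $Q'$ be the set of labels of the cube whose multiplicity is not one of $0,d_0,\dots,d_{n-1}$. It has at least $2^n-n-1$ elements. Given $E\subset Q'$, write
$$
D+\sum_{p\in E}m_p=(k+1)d_n-R,\qquad 0\leq R<d_n,
$$
and choose $F$ as above. We have $k+1\geq D/d_n\geq 2^{2n+1}$, so $2k\geq(n+1)2^n\geq|E\cup F|$. Add labels of multiplicity $0$ to $E\cup F$ to get a set $I$ of cardinality $2k$, and take a center $a\notin I$ of multiplicity $0$.

By \eqref{eq:fresh}, $J_{a,I}(\bfx_n)$ has degree $D$. By Lemma~\ref{lem:decode}, its homaloidal type determines the list $(m_p)_{p\in I}$. Discarding the values $0,d_0,\dots,d_{n-1}$ from this list, we recover $E$. Hence $N_D\geq 2^{|Q'|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}(2)]
For large $d$, Proposition~\ref{pro:every} with $n=\lfloor\sqrt{\log_2d}\rfloor-1$ gives $\log_2\log_2N_d\geq\sqrt{\log_2d}-3$. The upper bound follows from $N_d\leq N_{\leq d}$ and Theorem~\ref{ThB}(1).
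\end{proof}

\section{Questions}

\subsection{The second term}
Our estimates place $\ln\ln N_d-\sqrt{\ln2\cdot\ln d}$ between a constant and $\frac32\ln\ln d+O(1)$. Is this difference asymptotic to a multiple of $\ln\ln d$?

\subsection{Monotonicity}
It is asked in \cite{CCMMM} whether the sequence $(N_d)$ is increasing. Theorem~\ref{ThB}(2) rules out oscillations as large as those of the affine case, where there is a single component in every prime degree, but it does not answer this question.

\end{document}
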